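# A short proof of Knop's theorem on collective functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop proved that on a convex Hamiltonian manifold the smooth functions that Poisson commute with all invariant functions are controlled by a finite reflection group. We prove this theorem in full, without the theory of cotangent bundles of $G$-varieties on which the existing proofs rest. The main new step shows that, on a local model, every factor of an invariant collective polynomial is again collective. The reason is that a bounded polynomial in one variable is constant.

## 1. Introduction

### The theorem

Let $K$ be a compact connected Lie group with Cartan subalgebra $\mathfrak t$, Weyl group $W$ and closed Weyl chamber $\mathfrak t_+$. Put $G=K_{\mathbb C}$. We identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product $\langle\,,\rangle$, extended bilinearly to $\mathfrak g$.

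Let $M$ be a connected Hamiltonian $K$-manifold with moment map $\mu$. Define $\psi:M\to\mathfrak t_+$ by $\psi(x)\in K\mu(x)$. Put $P=\psi(M)$, and let $\mathfrak a$ be the affine span of $P$. The manifold is *convex* if $\psi^{-1}([u,v])$ is connected for all $u,v\in P$. A smooth function is *collective* if it Poisson commutes with $C^\infty(M)^K$. These functions form the algebra $\operatorname{Col}(M)$.

Let $K\mathfrak a=\{(kw,w):k\in K,\ w\in\mathfrak a\}\subset\mathfrak k\times\mathfrak a$, and let $\mathcal Y$ be the set of real points of its normalization. The group $K$ acts on $\mathcal Y$ through the first factor, and $W(\mathfrak a)=N_W(\mathfrak a)/C_W(\mathfrak a)$ acts through the second. The map $\mathcal Y\to K\mathfrak a$ is a homeomorphism (Lemma 2), so $(\mu,\psi)$ lifts to a continuous map $\tilde\mu:M\to\mathcal Y$.

A function on a subset of an affine space, such as $\mathcal Y$, is *smooth* if it is locally the restriction of a $C^\infty$ function. For a finite group $\Gamma$, a function on $\mathcal Y/\Gamma$ is smooth if its pullback to $\mathcal Y$ is. Smooth functions on a subset of $\mathcal Y/\Gamma$ are again local restrictions.

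**Theorem** (Knop [Kn, Theorem 3.5]). *Let $M$ be a convex Hamiltonian $K$-manifold. There is a unique subgroup $W_M\subset W(\mathfrak a)$ with the following properties.*

*(i) The map $\Phi=\tilde\mu/W_M:M\to\mathcal Y/W_M$ is smooth and induces an isomorphism $C^\infty(\Phi(M))\to\operatorname{Col}(M)$.*

*(ii) $W_M$ is generated by reflections whose mirrors meet $P$.*

### Earlier work

Guillemin and Sternberg [GS2] conjectured that $\operatorname{Col}(M)=\mu^*C^\infty(\mathfrak k)$, and Lerman [Le] found a counterexample. Karshon and Lerman [KL] identified $\operatorname{Col}(M)$ with the smooth functions that are locally constant on the fibres of $\mu$. They also reduced the conjecture to a question about Taylor series.

Knop's proof complexifies a local model of $M$ to a cotangent bundle $T^*X$. It then needs three substantial facts.

- **(A)** The little Weyl group $W_X$ is generated by reflections. This is quoted from [K1].
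- **(B)** The Poisson centralizer of $\mathbb C[T^*X]^G$ is the expected normal algebra. This is quoted from [K4, 9.4].
- **(C)** Preimages of prime divisors under $T^*X\to\mathfrak a_{\mathbb C}/W_X$ are reduced. This makes the groups attached to nearby points compatible.

The proof of (C) fills Sections 5–7 of [Kn]. It uses a formal Darboux theorem, a connectedness theorem for fibres (see also [K6]), invariant valuations [K2, K3] and the group scheme of [K5].

Losev [Lo] gave other proofs of (C) within his theory of affine Hamiltonian varieties. He also proved an irreducibility theorem for fibres, which is closely related to Proposition 3 below. Knop [K7] simplified the argument for invariant functions on multiplicity free manifolds, still using [K1]. Recent work on symmetric spaces [Je] quotes (B) from [K4]. I know of no earlier proof of the theorem that avoids this theory.

### What is new

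The theorem is Knop's. The contribution here is a proof that assumes none of (A), (B), (C), and no result of [Kn], [K1]–[K7] or [Lo].

The new ingredient is the elementary proof of the factorization property in Proposition 3. That property yields (A) in Proposition 5 and replaces (C) in Lemma 7. Together with a linear algebra argument (Proposition 4), it also yields (B) in Proposition 6.

The passage from local models to $M$ follows the plan of [KL] and [Kn]. Lemmas 1, 2 and 8 and the Peter–Weyl argument in Section 6 are adapted from those papers and are proved here.

## 2. Standard tools

Besides textbook material we use five general theorems. None of them concerns collective functions or little Weyl groups.

**(T1) The principal face** [LMTW, §3]. For connected $M$ there is an open face $\tau$ of $\mathfrak t_+$ such that $M^\circ=\psi^{-1}(\tau)$ is open, dense and connected. The map $\psi:M^\circ\to\mathfrak a$ is a submersion on a dense open subset.

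It follows that the stabilizer $L$ of the points of $\tau$ is the centralizer of $\mathfrak a$. Since $K\tau\cong K/L\times\tau$, the map $\psi$ is real analytic on $M^\circ$ whenever $\mu$ is.

**(T2) The normal form** [GS1], [Sj, §6]. Let $H\subset K$ be a closed *connected* subgroup and $S$ a unitary $H$-module. The associated *model* is the symplectic reduction of $T^*K\times S$ by $H$:
$$N=K\times^HV,\qquad V=\mathfrak h^\perp\oplus S,\qquad \mu_N[k,\xi,z]=k(\xi+\mu_S(z)).$$
Here $\mu_S(z)\in\mathfrak h$ is given by $\langle\mu_S(z),\eta\rangle=\frac i2(\eta z,z)$ for $\eta\in\mathfrak h$. The scaling $r\cdot[k,\xi,z]=[k,r^2\xi,rz]$ multiplies $\mu_N$ and the symplectic form by $r^2$.

Let $x\in M$ with $\mu(x)=u\in\mathfrak t_+$, and put $K'=K_u$. The map $(t,\lambda)\mapsto\exp(t)(u+\lambda)$, for $t\in\mathfrak k'^\perp$ and $\lambda\in\mathfrak k'$, gives coordinates on $\mathfrak k$ near $u$. The normal form provides a model $N$ for $K'$, a small invariant neighbourhood $U$ of its zero section, a small ball $D\subset\mathfrak k'^\perp$ about $0$, and a local diffeomorphism $\theta:D\times U\to M$ with
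$$\theta(0,[1,0])=x,\qquad \mu\theta(t,y)=\exp(t)(u+\mu_N(y)),\qquad \psi\theta(t,y)=u+\psi_N(y).$$
The map $\theta(0,\cdot)$ is $K'$-equivariant, and $\psi_N$ refers to the chamber of $K'$ that contains $\mathfrak t_+$. We call $\theta$ a *chart* at $x$. The usual statement has $H=K_x$; we have passed to the finite cover given by its identity component.

**(T3) Local cones** [Sj, Theorem 6.5]. The map $\psi_N$ sends every neighbourhood of the zero section onto a neighbourhood of $0$ in the cone $\psi_N(N)$. The cone $\Delta_x=u+\psi_N(N)$ is the same for all orbits $Kx$ in a connected fibre of $\psi$.

**(T4) Composite functions** [BM], as stated in [KL, §3]. Let $\Psi:X\to X'$ be a real analytic map of manifolds with semianalytic image. Assume that $\Psi$ is *semiproper*: for every compact $E\subset X'$, the set $E\cap\Psi(X)$ is the image of a compact set. Let $f\in C^\infty(X)$ be a *formal pullback*: for each fibre of $\Psi$ there is $\varphi\in C^\infty(X')$ such that $f-\varphi\circ\Psi$ vanishes to infinite order along that fibre. Then $f\in\Psi^*C^\infty(X')$.

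**(T5) Smooth invariants** [Sch]. If a finite group $\Gamma$ acts on a real affine variety $X$, then generators of $\mathbb R[X]^\Gamma$ define a diffeomorphism of $X(\mathbb R)/\Gamma$ onto a subset of $\mathbb R^m$. (Schwarz treats representations; embed $X$ in one.)

**Lemma 1.** *(a) If a smooth function $f$ commutes with a family of smooth invariant functions that separates orbits, then $f$ is collective and $df$ vanishes on $\ker d\mu$.*

*(b) A smooth function that is constant on the fibres of $\mu$ is collective. For convex $M$ the converse holds.*

*(c) If $M$ is convex, then $P$ is convex, $P\subset\Delta_x$ for all $x$, and $\psi:M\to P$ is open.*

*Proof.* (a) The Hamiltonian flow of $f$ preserves each orbit, so its vector field is tangent to the orbits. Both claims follow, since $\ker d\mu$ is the symplectic orthogonal of the tangent space to the orbit.

(b) The flow of an invariant function preserves $\mu$, which gives the first claim. In a chart, the fibre through $x$ is $\{0\}\times\mu_N^{-1}(0)$. Each of its points is joined to the connected zero section by a scaling ray inside the fibre. By (a), a collective function is therefore locally constant on fibres. For convex $M$ the fibres are connected, because $K_u$ and $\psi^{-1}(u)=K\times^{K_u}\mu^{-1}(u)$ are connected.

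(c) Let $u=\psi(x)$ and $v\in P\setminus\{u\}$. Since $\psi^{-1}([u,v])$ is connected, $[u,v]\subset P$ and $\psi^{-1}(u)$ is not open in $\psi^{-1}([u,v])$. By (T3), $\psi$ maps a neighbourhood of $\psi^{-1}(u)$ into $\Delta_x$. Hence this cone meets $(u,v]$ and so contains $v$. Openness now follows from (T3). ∎

## 3. The space $\mathcal Y$

Let $Y_0\subset\mathfrak g\times\mathfrak a_{\mathbb C}$ be the Zariski closure of $K\mathfrak a$, and let $\nu:Y\to Y_0$ be its normalization. Thus $\mathcal Y=Y(\mathbb R)$. Choose a parabolic subgroup $Q$ with Levi factor $L_{\mathbb C}$, and let $\mathfrak n=\mathfrak q^\perp$ be the Lie algebra of its unipotent radical. Put
$$Z=G\times^Q(\mathfrak a_{\mathbb C}+\mathfrak n),\qquad \pi:Z\to\mathfrak a_{\mathbb C},\quad [g,w+n]\mapsto w.$$

The map $Z\to\mathfrak g\times\mathfrak a_{\mathbb C}$, $[g,w+n]\mapsto(g(w+n),w)$, is proper because $G/Q$ is complete. On the dense open set of $w$ with $G_w=L_{\mathbb C}$ we have $w+\mathfrak n=Qw$. Over that set the map is the embedding $(gL_{\mathbb C},w)\mapsto(gw,w)$. So $Z\to Y_0$ is proper and birational, and
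$$\mathbb C[Y]=\mathcal O(Z).\tag{1}$$

The smooth variety $Z$ is a Poisson subvariety of $T^*G/Q$, and $Z\to\mathfrak g$ is a Poisson map. The symplectic leaves of $Z$ are the fibres of $\pi$. Indeed, $\pi^{-1}(w)$ is the reduction of $T^*G$ at the character $w$ of $\mathfrak q$, which is a twisted cotangent bundle of $G/Q$ [CG, §1.4].

**Lemma 2.** *(a) The diagonal $w\mapsto(w,w)$ lifts to a polynomial map $j:\mathfrak a\to\mathcal Y$. The fibre of $\mathcal Y$ over $w\in\mathfrak a$ is $Kj(w)$, and $\nu:\mathcal Y\to K\mathfrak a$ is a homeomorphism.*

*(b) Let $u\in\mathfrak a$ and $K'=K_u$, and use primes for the objects attached to $(K',\mathfrak a)$. The map $\mathfrak k'^\perp\times\mathcal Y'\to\mathcal Y$, $(t,y)\mapsto\exp(t)y$, is a local diffeomorphism at $(0,j'(u))$.*

*Proof.* (a) Let $j(w)$ be the image of $[1,w]\in Z$ in $Y$. It is real for generic $w\in\mathfrak a$, where $\nu$ is an isomorphism, and hence for all $w\in\mathfrak a$. By (1), $\mathbb R[Y]^K=\mathbb R[\mathfrak a]$. Invariants of a compact group separate real orbits, so the fibre over $w$ is $Kj(w)$. The connected group $K_w$ permutes the finite set $\nu^{-1}(w,w)$, so it fixes $j(w)$. Thus $\nu:\mathcal Y\to K\mathfrak a$ is bijective. It is also proper.

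(b) The natural map $G\times^{G'}Y_0'\to Y_0$ is birational, by the generic description above. It is injective over the Zariski neighbourhood $\{w:G_w\subset G'\}$ of $u$. To see this, let $(\xi,w)$ and $(g\xi,w)$ lie in $Y_0'$. The semisimple parts of $\xi$ and $g\xi$ are both $G'$-conjugate to $w$, so $g\in G'G_wG'=G'$.

By Zariski's main theorem, $G\times^{G'}Y'\to Y$ is an open immersion over this neighbourhood. So $(t,y)\mapsto\exp(t)y$ is a local isomorphism of complex spaces. It commutes with complex conjugation, and we restrict it to real points. ∎

## 4. Collective polynomials on a model

In this section the manifold is a model $N=K\times^HV$, so $\mathfrak a$ is a linear subspace. We regard $V$ as the fibre of $N$ over the base point.

The algebra $\mathbb R[N]=\mathbb R[K\times V]^H$ is a normal domain. It is graded by the scaling, and its Poisson bracket has degree $-2$. Put
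$$R=\mathbb R[N]^K=\mathbb R[V]^H,\qquad C=\mathbb R[N]\cap\operatorname{Col}(N),\qquad A=C\cap R.$$
By Lemma 1(a), $C$ is the Poisson centralizer of $R$ in $\mathbb R[N]$, and $A$ is the Poisson centre of $R$.

**Proposition 3.** *Every factor in $\mathbb R[V]$ of a nonzero element of $A$ lies in $A$. Hence $A$ is factorial, and its prime elements remain prime in $\mathbb R[V]$.*

*Proof.* Let $f=d^ke\in A$, where $k\ge1$ and $d\in\mathbb R[V]$ is irreducible and does not divide $e$. The function $\|z\|^2\in R$ generates the scalar action of the circle on $S$, so $f$ is invariant under $H\times S^1$. This compact connected group cannot permute the irreducible factors of $f$, and it has no nontrivial real character. So it fixes $d$ and $e$. Thus $d,e\in R$ and $\{d,\|z\|^2\}=0$.

For $h\in R$, the equation $\{f,h\}=0$ gives $ke\{d,h\}=-d\{e,h\}$. Therefore $d$ divides $\{d,h\}$, and
$$\delta(h)=\{d,h\}/d$$
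defines a derivation of $R$. It lowers degrees, so $\delta^nh=0$ for large $n$.

Let $\gamma(t)$ be a trajectory of the Hamiltonian $d$ on which $d$ has a value $c\ne0$. Along $\gamma$ both $\mu$ and $\|z\|^2$ are constant, and $|\xi|\le|\mu|$. So $\gamma$ stays in a compact set and is defined for all $t$. For $h\in R$ and large $n$,
$$(h\circ\gamma)^{(n)}=c^n\,(\delta^nh)\circ\gamma=0.$$
Thus $h\circ\gamma$ is a bounded polynomial in $t$, hence constant. So $\{d,h\}=0$ wherever $d\neq0$, and $d\in A$. ∎

Derivations of the form $d^{-1}\{d,\cdot\}$ are a standard device in Poisson algebra; see for example [GY, §2].

The next proof uses a linear section of the kind that Knop builds in cotangent bundles [K1, K3]. Here it comes directly from a positivity argument.

**Proposition 4.** *Every $f\in A$ equals $p\circ\psi$ for a unique $p\in\mathbb R[\mathfrak a]$.*

*Proof.* Choose $x\in N^\circ$ with $\mu(x)=u\in\tau$ at which $\psi$ is a submersion. After conjugating $H$, we may assume $x=(\xi_0,z_0)\in V$. On $N^\circ$, the kernel of $d\psi$ is the sum of $\ker d\mu$ and the tangent space to the orbit, and $df$ kills both. So $f=p\circ\psi$ near $x$, for an analytic germ $p$ at $u$. By (T1) and analytic continuation, it suffices to show that $p$ is a polynomial.

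Write $V_{\mathbb C}=\mathfrak h_{\mathbb C}^\perp\oplus S\oplus S^*$. The complexified $\mu_S$ is given by $\langle\mu_S(z,\ell),\eta\rangle=\frac i2\ell(\eta z)$. Let $\Lambda\ni x$ be the affine subspace $z=z_0$. On $\Lambda$ the map $\mu$ is linear in $(\xi,\ell)$, with image $\mathfrak m^\perp$, where
$$\mathfrak m=\{\eta\in\mathfrak h_{\mathbb C}:\eta z_0=0\}.$$
Let $\mathfrak q$ be the parabolic subalgebra on which the Hermitian operator $i\operatorname{ad}u$ has eigenvalues $\le0$, and let $\mathfrak n=\mathfrak q^\perp$.

We claim that $\mathfrak a_{\mathbb C}\subset\mathfrak m^\perp+\mathfrak n$, or equivalently that $\mathfrak m\cap\mathfrak q\perp\mathfrak a$. Let $\eta\in\mathfrak m\cap\mathfrak q$. Its conjugate $\bar\eta$ with respect to $\mathfrak k$ acts on $S$ as $-\eta^*$. Hence
$$0\ \ge\ \langle i[u,\eta],\bar\eta\rangle=i\langle u,[\eta,\bar\eta]\rangle=-\tfrac12(\eta\bar\eta z_0,z_0)=\tfrac12\|\bar\eta z_0\|^2.$$
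So $\bar\eta z_0=0$ and $[u,\eta]=0$. The real and imaginary parts of $\eta$ therefore lie in $\mathfrak h$ and annihilate $z_0$ and $\xi_0=u-\mu_S(z_0)$. They lie in $\mathfrak k_x$, which is orthogonal to the image $\mathfrak ku\oplus\mathfrak a$ of $d\mu_x$. This proves the claim.

By the claim there is an affine map $\sigma:\mathfrak a_{\mathbb C}\to\Lambda$ with $\sigma(u)=x$ and $\mu(\sigma(w))\in w+\mathfrak n$. Extend $\psi|_V$ holomorphically near $x$. Invariant polynomials on $\mathfrak g$ take the same values on $\psi$ as on $\mu$, and they are constant on $w+\mathfrak n$. So $\psi(\sigma(w))\in Ww$. For $w$ near $u$ this point is near $u$, so it lies in $W_uw=\{w\}$. Hence $p=f\circ\sigma$ near $u$, and this is a polynomial. ∎

From now on we also regard $A$ as a subalgebra of $\mathbb R[\mathfrak a]$. The covering argument in the next proof goes back to Panyushev [Pa].

**Proposition 5.** *$A=\mathbb R[\mathfrak a]^\Gamma$ for a subgroup $\Gamma\subset W(\mathfrak a)$ generated by reflections.*

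*Proof.* By Chevalley's restriction theorem, $A$ contains the image $A_0$ of $\mathbb R[\mathfrak t]^W$ in $\mathbb R[\mathfrak a]$. The ring $\mathbb R[\mathfrak a]$ is integral over $A_0$. For generic $w\in\mathfrak a_{\mathbb C}$ we have $Ww\cap\mathfrak a_{\mathbb C}=W(\mathfrak a)w$, so $\operatorname{Frac}A_0=\mathbb R(\mathfrak a)^{W(\mathfrak a)}$. By Galois theory, $\operatorname{Frac}A=\mathbb R(\mathfrak a)^\Gamma$ for a subgroup $\Gamma$. Since $A$ is factorial, it is normal, and so $A=\mathbb R[\mathfrak a]^\Gamma$.

Let $\Gamma_0$ be the normal subgroup generated by the reflections in $\Gamma$, and suppose $\Gamma_0\ne\Gamma$. The union $F\subset\mathfrak a_{\mathbb C}$ of the fixed spaces of the elements of $\Gamma\setminus\Gamma_0$ has codimension at least two. So two coprime elements of $A$ vanish on $F$. By Proposition 3 they remain coprime in $\mathbb R[V]$, so their common zero set $E\subset V_{\mathbb C}$ has codimension at least two. Thus $V_{\mathbb C}\setminus E$ is simply connected, and $V\setminus E$ is connected and dense in $V$.

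The inclusion $A\subset\mathbb R[V]$ defines a morphism $V_{\mathbb C}\to\mathfrak a_{\mathbb C}/\Gamma$. It maps $V_{\mathbb C}\setminus E$ into $(\mathfrak a_{\mathbb C}\setminus F)/\Gamma$, over which $\mathfrak a_{\mathbb C}/\Gamma_0$ is an unramified covering. So it has a holomorphic lift $V_{\mathbb C}\setminus E\to\mathfrak a_{\mathbb C}/\Gamma_0$. We choose the lift that agrees with $\psi$ modulo $\Gamma_0$ on $V\setminus E$.

Let $p\in\mathbb R[\mathfrak a]^{\Gamma_0}$. Its pullback under the lift extends across $E$ to an entire function. This function is integral over $\mathbb C[V]$, so it has polynomial growth and is a polynomial. On $V$ it equals $p\circ\psi$. By Lemma 1(b), $p\in A$. Hence $\Gamma_0=\Gamma$, a contradiction. ∎

**Proposition 6.** *Pullback by $\tilde\mu$ is an isomorphism $\mathbb R[Y]^\Gamma\to C$. In particular, $C$ is a finite module over $\mathbb R[\mathfrak k]$, and its graded pieces are finite dimensional.*

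*Proof.* Put $B=\mathbb R[Y]^\Gamma$.

*Step 1: $B$ embeds in $C$.* By (T1), $\tilde\mu$ is generically a submersion to $K/L\times\mathfrak a$. So the pullback of a nonzero element of $B$ is nonzero on a dense set. The subring $\mathbb R[Y_0]^\Gamma$ is generated by $\mathbb R[\mathfrak k]$ and $A$, and it pulls back to $A[\mu]\subset C$. The ring $B$ is integral over this subring and has the same fraction field. Since $\mathbb R[N]$ is normal, each $b\circ\tilde\mu$ with $b\in B$ agrees with an element of $\mathbb R[N]$ on a dense set, and hence everywhere. It lies in $C$ by Lemma 1(b).

*Step 2: $C\subset(A\setminus0)^{-1}B$.* Every element of $C$ is a component of an equivariant map $\mathbf f:N\to E$ whose components all lie in $C$, where $E$ is an orthogonal $K$-module. By Lemma 1(a), $\mathbf f(y)$ is fixed by the connected group $K_{\mu(y)}$.

Fix $u\in\tau\cap\psi(N)$. Choose equivariant polynomial maps $e_i:\mathfrak k\to E$ whose values at $u$ form a basis of $E^L$. They exist by Weierstrass approximation on $Ku$ followed by averaging. The functions $\langle\mathbf f,e_i\circ\mu\rangle$ and $\langle e_i\circ\mu,e_k\circ\mu\rangle$ lie in $A$. For $y$ in a dense set, the vectors $e_i(\mu(y))$ form a basis of $E^{K_{\mu(y)}}$. Cramer's rule now writes $\mathbf f$ as a combination of the $e_i\circ\mu$ with coefficients in $\operatorname{Frac}A$.

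*Step 3: there are no poles.* By Step 2, the elements of $C$ are real $\Gamma$-invariant rational functions on $Y$. On $Z$ they can have poles only along the prime divisors $Z_p=\pi^{-1}(\{p=0\})$, where $p\in\mathbb C[\mathfrak a]$ is irreducible. By (1), it remains to exclude these poles.

The field $\mathbb C(Z)$ is generated over $\operatorname{Frac}C=\mathbb R(Y)^\Gamma$ by $\mathbb C[\mathfrak a]$. Its degree is $2|\Gamma|$, which by Chevalley's theorem is the rank of the free $A$-module $\mathbb C[\mathfrak a]$. So
$$\mathbb C(Z)=\operatorname{Frac}C\otimes_A\mathbb C[\mathfrak a].$$
With matching sign conventions, the Poisson brackets of $Z$ and $N$ agree on $A[\mu]$, and therefore on $C$.

Fix $p$, and let $q$ be a prime element of $A$ generating $(p)\cap A$. By Proposition 3, $q$ is prime in $\mathbb R[V]$. Since $G$ is irreducible, $q$ is prime in $\mathbb R[K\times V]$. If $q$ divides an element of $C$ in that ring, the quotient is $H$-invariant and commutes with $R$, so it lies in $C$. Thus $q$ is prime in $C$, and $C_{(q)}$ is a discrete valuation ring.

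Consider the Noetherian subring $C_{(q)}\otimes_A\mathbb C[\mathfrak a]$ of $\mathbb C(Z)$. Its quotient by $p$ is
$$\operatorname{Frac}(C/q)\otimes_{\operatorname{Frac}(A/q)}\operatorname{Frac}(\mathbb C[\mathfrak a]/p),$$
which is a nonzero finite product of fields. Localizing at a maximal ideal containing $p$ therefore gives a discrete valuation ring $\mathcal O\supset C$ of $\mathbb C(Z)$. Its maximal ideal is $p\mathcal O$, and $p\mathcal O\cap\mathbb C[\mathfrak a]=(p)$.

The ring $\mathcal O$ arises from the Poisson algebra $C$ by localizing and adjoining central elements. So it is closed under the bracket. Since $p$ is central, $p\mathcal O$ is a Poisson ideal.

Now $\mathcal O\supset\mathbb C[Y_0]$ and $Z\to Y_0$ is proper. So $\mathcal O$ dominates the local ring of an irreducible closed subvariety $X\subset Z$. The ideal of $X$ is a Poisson ideal, so $X$ is a union of symplectic leaves, that is, of fibres of $\pi$. Moreover $\pi(X)$ is dense in $\{p=0\}$. Hence $X=Z_p$, and $\mathcal O$ is the local ring of this divisor. As $C\subset\mathcal O$, no element of $C$ has a pole along $Z_p$. ∎

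## 5. The group $W_M$

Let $M$ be convex, and take a chart at a point $x$ with $\mu(x)=u\in\mathfrak t_+$. By (T1), $\psi_N(N)$ spans $\mathfrak a-u$, which we identify with $\mathfrak a$ by translation. Proposition 5, applied to $K'$, gives a reflection group $W(x)\subset W(\mathfrak a)$ that fixes $u$. Put $W(kx)=W(x)$ for $k\in K$.

Distinct points of $\mathfrak t_+$ are not $W$-conjugate, so no mirror of $W(\mathfrak a)$ meets the interior of the convex set $P$ in $\mathfrak a$. For a reflection $s\in W(\mathfrak a)$, let $\alpha_s$ be the affine function with unit gradient that vanishes on its mirror and is nonnegative on $P$.

**Lemma 7.** *(a) For $p\in\mathbb R[\mathfrak a]$, the function $p\circ\psi$ is smooth near $x$ if and only if $p$ is $W(x)$-invariant. In particular, $W(x)$ does not depend on the chart.*

*(b) $W(y)=W(x)_{\psi(y)}$ for all $y$ near $x$.*

*Proof.* (a) If $p$ is invariant, then $p\circ\psi$ is smooth on the whole chart, by Proposition 5. Conversely, suppose $p\circ\psi$ is smooth near $x$. Let $p_k$ be the homogeneous components of $p$ at $u$. For $v\in V$ and small $r$,
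$$p\bigl(\psi\theta(0,r\cdot v)\bigr)=\sum_kr^{2k}p_k(\psi_N(v)).$$
The Taylor coefficients of the left side at $r=0$ are polynomials in $v$. So every $p_k$ lies in $A=\mathbb R[\mathfrak a]^{W(x)}$.

(b) We may assume $y=\theta(0,v)$ with $v\in V$. Put $\Gamma=W(x)$ and $\Gamma'=W(y)$. By (a) and its proof, $\Gamma'\subset\Gamma_{\psi(y)}$.

Let $J$ and $J'$ be the products of the $\alpha_s$ over the reflections in $\Gamma$ and in $\Gamma'$. Both transform under $\Gamma'$ by the determinant, so the polynomial $p=J/J'$ is $\Gamma'$-invariant.

The element $J^2$ is square-free in $A$. Indeed, if $a^2\mid J^2$ with $a\in A$ nonconstant, then $a\mid J$, so some $\alpha_s$ divides $a$. Since $a$ is $s$-invariant, $\alpha_s^2$ divides $a$ and hence $J$, which is false.

By Proposition 3, $J^2\circ\psi$ is a square-free polynomial on $V$. It stays square-free as a formal power series at $v$, because completion preserves reducedness for varieties [ZS, Ch. VIII, §13]. But
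$$J^2\circ\psi=(p\circ\psi)^2\,(J'^2\circ\psi),$$
and $p\circ\psi$ and $J'^2\circ\psi$ are smooth near $v$ by (a). So $p(\psi(y))\ne0$. This says that every reflection of $\Gamma$ fixing $\psi(y)$ lies in $\Gamma'$. These reflections generate $\Gamma_{\psi(y)}$ [Hu, 1.12]. ∎

**Define $W_M$ to be the group generated by all the $W(x)$.** It satisfies (ii).

**Lemma 8.** *$(W_M)_{\psi(x)}=W(x)$ for all $x\in M$.*

*Proof.* The fibres of $\psi$ are connected. So by Lemma 7(b), $W(x)$ depends only on $u=\psi(x)$; call it $W(u)$. Let $\Sigma(u)$ be its set of simple roots $\alpha_s$ for the chamber containing $P$, and let $\Sigma=\bigcup_u\Sigma(u)$.

Since $\psi:M\to P$ is open, Lemma 7(b) gives $\Sigma(v)=\{\alpha\in\Sigma(u):\alpha(v)=0\}$ for $v\in P$ near $u$. So the condition $\alpha\in\Sigma(v)$ is locally constant on the convex set $P\cap\{\alpha=0\}$. Hence
$$\Sigma(u)=\{\alpha\in\Sigma:\alpha(u)=0\}.\tag{2}$$

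Let $\alpha\ne\beta$ lie in $\Sigma$. We claim that their gradients make an angle $\pi-\pi/m$, for an integer $m\ge2$. If they have a common zero in $P$, this follows from (2). Otherwise, consider the dihedral group generated by the two reflections. The set $P$ lies in one of its closed chambers, which is a wedge, and $P$ meets both mirrors away from the edge. So these mirrors are the two walls of the wedge, and the claim follows.

Take a fixed point of $W(\mathfrak a)$ as origin. The elements of $\Sigma$ are then linear forms with pairwise non-acute angles, all positive at an interior point of $P$. So they are linearly independent. By the claim, $W_M$ acts on their span by the geometric representation of a Coxeter group with simple roots $\Sigma$. A point $u\in P$ lies in the closed fundamental chamber, so its stabilizer is generated by the simple reflections that fix it [Hu, 5.13]. By (2), this stabilizer is $W(u)$. ∎

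## 6. Proof of the theorem

### The map $\Phi$ in a chart

Take a chart at $x$, with $\mu(x)=u\in\mathfrak t_+$. By Proposition 6, the algebra $C$ of its model is $\mathbb R[Y']^{W(x)}$. Choose homogeneous generators $b=(b_1,\dots,b_m)$ of $C$ of positive degree, and put
$$\Psi:D\times N\to D\times\mathbb R^m,\qquad\Psi(t,y)=(t,b(y)).$$

By Lemma 8, the stabilizer of $\tilde\mu(x)=j(u)$ in $W_M$ is $W(x)$. So by Lemma 2(b) and (T5), the functions $(t,b)$ define a diffeomorphism $\chi$ from a neighbourhood of $\Phi(x)$ in $\mathcal Y/W_M$ onto a subset of $D\times\mathbb R^m$. After shrinking $D$ and $U$,
$$\chi\circ\Phi\circ\theta=\Psi\quad\text{on }D\times U.\tag{3}$$

Thus $\Phi$ is smooth. It has the same fibres as $\mu$, so by Lemma 1(b) pullback embeds $C^\infty(\Phi(M))$ in $\operatorname{Col}(M)$. The same lemma shows that every $f\in\operatorname{Col}(M)$ is $\bar f\circ\Phi$ for some function $\bar f$ on $\Phi(M)$. To prove (i), we must show that $\bar f$ is smooth.

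Fix a closed ball $D_0\subset D$ about $0$ and a compact invariant neighbourhood $U_0\subset U$ of the zero section. Extend the scaling by $r\cdot(t,y)=(r^2t,r\cdot y)$. Since $P\subset\Delta_x$, every point of $\mu(M)$ near $u$ has coordinates $(t,\lambda)$ with $\lambda\in\mu_N(N)$. By (T3) and homogeneity, there is therefore $c>0$ such that
$$\{\zeta\in\mu(M):|\zeta-u|\le cr^2\}\ \subset\ \mu\theta\bigl(r\cdot(D_0\times U_0)\bigr)\qquad(0<r\le1).\tag{4}$$

### The function $f$ is a formal pullback

Let $f_k(t,y)$ be the $k$-th Taylor coefficient at $r=0$ of $f\theta(r\cdot(t,y))$. It is a polynomial in $t$. Each coefficient of this polynomial is a smooth function on $N$ that is homogeneous, polynomial along $V$, and constant on the fibres of $\mu_N$.

The $K'$-isotypic components of such a coefficient have the same properties and lie in $\mathbb R[N]$. So they lie in a single graded piece of $C$, which is finite dimensional. By the Peter–Weyl theorem, the coefficient itself lies in $C$. Hence $f_k=\varphi_k\circ\Psi$ for a weighted homogeneous polynomial $\varphi_k$ of degree $k$.

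By Borel's lemma there is a smooth function $\varphi$ with Taylor series $\sum\varphi_k$ at $0$. The function
$$h=f-\varphi\circ\chi\circ\Phi$$
is defined and smooth wherever $\mu$ is near $u$, and it is constant on the fibres of $\mu$. By Taylor's theorem, $h\circ\theta=O(r^n)$ on $r\cdot(D_0\times U_0)$ for every $n$. By (4), $h=O(|\mu-u|^n)$ for every $n$. So $h$ vanishes to infinite order along the *whole* fibre $\mu^{-1}(u)$.

Every fibre of $\Phi$ is a $K$-translate of a fibre of this kind. So along each fibre of $\Phi$, the function $f$ agrees to infinite order with the pullback of a smooth function. By (3), $f\circ\theta$ is a formal pullback under $\Psi$ on $D\times U$.

### The function $\bar f$ is smooth

The maps $b$ and $\mu_N$ have the same fibres, and $\mu_N$ is a polynomial in $b$ without constant term. By (T3), there is thus an open ball $\Omega\subset\mathbb R^m$ about $0$ with $\Omega\cap b(N)\subset b(U_0)$. Since $U_0$ is compact, the analytic map
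$$\Psi:D\times(U\cap b^{-1}(\Omega))\to D\times\Omega$$
is semiproper. Its image $D\times(\Omega\cap b(N))$ is semialgebraic by the Tarski–Seidenberg theorem.

By (T4), $f\circ\theta=\tilde\varphi\circ\Psi$ on this domain for some smooth $\tilde\varphi$. By (4), the image of the domain under $\Phi\circ\theta$ is a neighbourhood of $\Phi(x)$ in $\Phi(M)$. On it, $\bar f=\tilde\varphi\circ\chi$. Translating by $K$, we see that $\bar f$ is smooth everywhere. This proves (i).

### Uniqueness

Suppose that $\Gamma\subset W(\mathfrak a)$ also satisfies (i) and (ii). By (i), $p\circ\psi$ is smooth for all $p\in\mathbb R[\mathfrak a]^\Gamma$. Lemma 7(a) gives $W_M\subset\Gamma$.

Conversely, let $s\in\Gamma$ be a reflection that fixes a point $u\in P$, and let $p\in\mathbb R[\mathfrak a]^{W_M}$. Then $p\circ\psi$ is collective. By (i) for $\Gamma$ and a partition of unity, there is a smooth $\Gamma$-invariant function $\varphi$ on $\mathcal Y$ with $\varphi\circ\tilde\mu=p\circ\psi$ wherever $\psi$ is near $u$. By averaging, we may take $\varphi$ to be $K$-invariant as well.

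By Lemma 2(a), $\varphi\circ j$ is a smooth $\Gamma$-invariant function on $\mathfrak a$. It equals $p$ on $P$ near $u$. Since $u$ lies in the closure of the interior of $P$, the Taylor series of $\varphi\circ j$ at $u$ is $p$. So $p$ is $s$-invariant. As $p$ was arbitrary, $s\in W_M$. By (ii), $\Gamma\subset W_M$. ∎
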